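\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\title[BV-relations for the framed long knot space]{Short proofs of the BV-relations for the framed long knot space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakai proved that Hatcher's circle action and Budney's bracket make the homology of the space of framed long knots in $\R^n$ a BV-algebra.
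We deduce this from one observation: in the homology of the monoid of self-embeddings of the solid torus, Budney's bracket is an ordinary commutator.
We also give a short proof of Sakai's companion theorem on the Hochschild homology of a cyclic multiplicative operad of graded modules.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
The space of framed long knots in $\R^n$ carries an action of the little $2$-disks operad \cite{BudneyCubes}, and an equivalent space carries an action of the circle \cite{Hatcher}.
Sakai \cite[Theorem~3.5]{Sakai} showed that the resulting product, bracket $\lambda$ and operation $\Delta$ on homology form a \emph{BV-algebra}.
His proof, modelled on \cite{ChasSullivan}, cuts $\lambda$ and $\Delta$ into halves at the chain level and identifies the faces of a family of knots over a $2$-simplex, passing between three models of the knot space.
Salvatore and Turchin \cite{SalvatoreTurchin} have since used smoothing theory to combine the two actions at the level of spaces.
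Their theorem leaves out $n=4$ and, for $n=3$, the components of non-trivial knots.

Our main purpose is to give a simpler proof of Sakai's theorem (Theorem~\ref{thm:BV}), valid in all dimensions, on all components and with any coefficients.
Framed long knots form a submonoid of the monoid $M$ of self-embeddings of the solid torus.
On $M$ the circle acts by conjugation, so it induces a \emph{derivation} $D$ of the non-commutative ring $H_*(M)$.
A single explicit homotopy shows that $\lambda(x,y)$ is the graded commutator of $x$ and $Dy$ (Lemma~\ref{lem:commutator}).
The BV-relation is then the Leibniz rule for $D$, with two factors exchanged.
No chains and no explicit homotopy inverses are needed.
The formal pattern is borrowed from non-commutative calculus, where Ginzburg \cite[Theorem~3.4.3]{Ginzburg} derives a BV-relation from a commutator formula and a free module of rank one; see also \cite{Menichi09,Lambre}, and \cite{BravRozenblyum} for a related homotopy-coherent result.
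What is added here is the realization of this pattern in $H_*(M)$.

Sakai's second theorem \cite[Theorem~4.6]{Sakai} concerns the Hochschild homology of a cyclic multiplicative operad of graded modules, and extends results of Tradler \cite{Tradler} and Menichi \cite{Menichi04}.
The proofs in \cite{Menichi04,Sakai} rest on a homotopy given by a double sum, whose boundary is computed by six separate identities.
We reprove this theorem as well (Theorem~\ref{thm:BV_Hochschild}).
We keep Menichi's splitting of Connes' operator into two halves, and replace the homotopy and the six identities by the exactness of the columns of a double complex.

In \S\ref{s:spaces} we recall the spaces in the first theorem and the standard equivalences between them.
That theorem is proved in \S\ref{s:BV}.
The second is proved in \S\ref{s:Hochschild}, which can be read by itself.
The operations and all their signs are those of \cite{Sakai}.

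\section{Spaces of framed knots}\label{s:spaces}
Fix $n\ge2$.
Spaces of smooth maps have the $C^\infty$-topology, and homology has coefficients in any commutative ring.
Let $B^k$ be the closed unit ball of $\R^k$, let $S^1=\R/\Z$, and let $e_0,\dotsc,e_n$ be the standard basis of $\R^{n+1}$.
Put $T:=S^1\times B^{n-1}$ and, for a fixed small $\epsilon_0>0$, define
\[
 \tilde\iota:T\hookrightarrow S^n,\qquad
 \tilde\iota(t,\xi):=\frac{(\sin2\pi t,\ \epsilon_0\xi,\ \cos2\pi t)}{\sqrt{1+\epsilon_0^2\abs{\xi}^2}}.
\]
We orient $T$ and $S^n$ so that $\tilde\iota$ preserves the orientations.

\begin{Def}
Let $E=\mathrm{EC}(1,B^{n-1})$ be the space of self-embeddings of $\R\times B^{n-1}$ that are the identity outside $[0,1]\times B^{n-1}$ \cite{BudneyCubes}.
Let $M$ be the space of orientation-preserving self-embeddings of $T$.
\end{Def}

Both spaces are monoids under composition.
An element of $E$ maps $(0,1)\times B^{n-1}$ into itself and agrees with the identity to infinite order at both ends.
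Gluing the ends together therefore gives an inclusion of monoids $i:E\to M$.

\begin{Def}
Let $X=\widetilde{\Emb}_*(S^1,S^n)$ be the space of smooth maps $w=(w_0,\dotsc,w_n):S^1\to\SO(n+1)$ such that the last column $w_n$ is an embedding, $w_0=w_n'/\abs{w_n'}$, and $w(0)$ is the identity matrix.
Let $Y$ be the space of orientation-preserving embeddings $T\hookrightarrow S^n$ modulo the left action of $\SO(n+1)$.
\end{Def}

The \emph{frame} $w:S^1\to\SO(n+1)$ of an orientation-preserving embedding $\varphi:T\hookrightarrow S^n$ is the Gram-Schmidt orthonormalization of $(\partial_t\varphi,\partial_{\xi_1}\varphi,\dotsc,\partial_{\xi_{n-1}}\varphi,\varphi)$ along $\xi=0$.
We obtain maps
\begin{equation}\label{eq:maps}
 E\xrightarrow{\ i\ }M\xrightarrow{\ \pi\ }Y\xrightarrow{\ h\ }X,\qquad
 \pi(f):=[\tilde\iota\circ f],\quad h[\varphi]:=w(0)^{-1}w.
\end{equation}
The composite $c:=h\pi i$ is the map by which $E$ and $X$ are identified in \cite{Sakai}.
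The next two propositions are standard and do not involve the homology operations.

\begin{prop}\label{prop:h}
The map $h$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Identify $Y$ with the space of embeddings whose frame lies in $X$.
Let $w^z$ ($z\in B^k$, $k\ge0$) be a family in $X$, with lifts $\varphi^z\in Y$ for $z\in\partial B^k$.
Consider the smooth maps $\chi:T\to\R^{n+1}$ with
\[
 \chi(t,0)=e_n,\qquad
 \partial_{\xi_j}\chi(t,0)\in\R e_0+\dots+\R e_{j-1}+\R_{>0}e_j\quad(1\le j\le n-1).
\]
They form a non-empty convex set, which contains $\chi^z:=(w^z)^{-1}\varphi^z$ for $z\in\partial B^k$.
Extend $\chi^z$ over $B^k$ within this set.
The map $\psi^z:=w^z\chi^z/\abs{\chi^z}$ is defined near $S^1\times\{0\}$, embeds this circle, and has frame $w^z$.
By compactness there is $0<\epsilon\le1$ such that all the maps $\psi^z(t,\epsilon\xi)$ embed $T$.
They lift the whole family $w^z$.
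Over $\partial B^k$, letting $\epsilon$ grow to $1$ joins them to $\varphi^z$ without changing the frames.
\end{proof}

\begin{prop}\label{prop:c}
The map $c$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Let $\K_n$ be the space of embeddings $\R\hookrightarrow\R\times\operatorname{Int}B^{n-1}$ equal to $t\mapsto(t,0)$ outside $[0,1]$; by rescaling, it is equivalent to the usual space of long knots.
Let $\Emb_*$ be the space of knots in $S^n$ with position $e_n$ and direction $e_0$ at $t=0$.
We use two known facts; see \cite[\S2]{BudneyFamily} and \cite[\S\S2, 4]{BudneyCohen}.
\begin{itemize}
\item[(a)] The normal derivative identifies each homotopy fiber of the restriction map $E\to\K_n$ with the space $\Omega\SO(n-1)$ of framings of a long knot.
\item[(b)] One-point compactification induces a homotopy equivalence of bundles $\SO(n+1)\times_{\SO(n-1)}\K_n\to\Emb(S^1,S^n)$ over $\SO(n+1)/\SO(n-1)$, and hence an equivalence of fibers $\K_n\to\Emb_*$.
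\end{itemize}
The map $c$ covers $\bar c:\K_n\to\Emb_*$, $\bar c(k):=\tilde\iota\circ k$.
The fibers of the fibration $X\to\Emb_*$ are again the spaces of framings, so by (a) the map $c$ is an equivalence on all homotopy fibers.
Now deform $\K_n$ into the subspace of knots supported in $[\frac14,\frac34]$.
There both $\bar c$ and the compactification tie a knot into the standard great circle through an oriented tubular neighborhood of an arc avoiding $e_n$.
Any two such neighborhoods are isotopic, so the two maps are homotopic.
Thus $\bar c$ is an equivalence by (b), and therefore so is $c$.
\end{proof}

From now on we identify $H_*(E)$ with $H_*(X)$ by $c_*$.

\section{The geometric BV-structure}\label{s:BV}

\begin{Def}
A \emph{Poisson algebra} is here a graded commutative algebra with a Lie bracket of degree one such that each $[x,-]$ is a derivation.
A \emph{BV-algebra} is a Poisson algebra with an operation $\Delta$ of degree one such that $\Delta^2=0$ and, for $x$ of degree $p$,
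\begin{equation}\label{eq:BV}
 \Delta(xy)=\Delta(x)y+(-1)^px\Delta(y)+(-1)^p[x,y].
\end{equation}
\end{Def}

\subsection{The operations of Budney and Hatcher}
For $0\le\alpha\le1$ and $f,g\in E$, put
\[
 s_\alpha(t,\xi):=(2t-\alpha,\xi),\qquad
 L_\alpha f:=s_\alpha^{-1}\circ f\circ s_\alpha,\qquad
 f*_\alpha g:=L_\alpha f\circ L_{1-\alpha}g.
\]
The embeddings $L_0f$ and $L_1g$ are supported in the two halves of $[0,1]\times B^{n-1}$, so they commute.
Their composite $f*_0g=g*_1f$ is the \emph{connected-sum}, which defines the product on $H_*(E)$.
Running through the path $\alpha\mapsto f*_\alpha g$ and then through $\alpha\mapsto g*_\alpha f$ gives a map $\kappa:S^1\times E\times E\to E$.
The bracket is
\[
 \lambda(x,y):=(-1)^{p-1}\kappa_*([S^1]\times x\times y),\qquad x\in H_p(E),\ y\in H_q(E).
\]
These are the operations induced by Budney's little $2$-disks action, so the following holds.

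\begin{thm}[\cite{BudneyCubes,Cohen}]\label{thm:Budney}
$(H_*(E),\cdot,\lambda)$ is a Poisson algebra.
\end{thm}

Both $L_0$ and $L_1$ are homotopic to $\id_E$, by linear interpolation between $s_\alpha$ and the identity.
Hence the product is also induced by composition, and $i_*:H_*(E)\to H_*(M)$ is a homomorphism of Pontryagin rings.

Hatcher's action \cite{Hatcher} of $\alpha\in S^1$ on $w\in X$ is
\[
 w^\alpha(t):=w(-\alpha)^{-1}w(t-\alpha),
\]
and $\Delta(x)$ is the image of $[S^1]\times x$ under the action map.
Since $H_2(S^1)=0$, we have $\Delta^2=0$.

\subsection{The BV-relation}
Let $R_\alpha(t,\xi):=(t+\alpha,\xi)$ be the rotation of $T$.
The circle acts on $M$ by $f^\alpha:=R_\alpha\circ f\circ R_{-\alpha}$; let $D:H_*(M)\to H_{*+1}(M)$ be the operation given by $[S^1]$.
This is an action by monoid automorphisms, and the diagonal sends $[S^1]$ to $[S^1]\times1+1\times[S^1]$.
Therefore
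\begin{equation}\label{eq:Leibniz}
 D(uv)=D(u)v+(-1)^puD(v),\qquad u\in H_p(M),\ v\in H_*(M).
\end{equation}

\begin{lem}\label{lem:retraction}
The map $r:=c_*^{-1}(h\pi)_*:H_*(M)\to H_*(E)$ satisfies
\[
 ri_*=\id,\qquad rD=\Delta r,\qquad r(u\cdot i_*y)=r(u)y.
\]
\end{lem}

\begin{proof}
The first equality holds because $c=h\pi i$.
The embedding $\tilde\iota\circ R_\alpha$ differs from $\tilde\iota$ by an element of $\SO(n+1)$, so $\pi(f^\alpha)=[\tilde\iota\circ f\circ R_{-\alpha}]$.
Precomposition with $R_{-\alpha}$ turns a frame $w(t)$ into $w(t-\alpha)$.
Thus $h\pi$ is $S^1$-equivariant, which gives the second equality.
Finally, $r=(\pi i)_*^{-1}\pi_*$ by Propositions~\ref{prop:h} and~\ref{prop:c}.
The monoid $E$ acts on $E$, $M$ and $Y$ from the right by precomposition, and $i$ and $\pi$ commute with these actions.
This gives the third equality.
\end{proof}

We may thus regard $H_*(E)$ as a subring of $H_*(M)$ and omit $i_*$.

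\begin{lem}\label{lem:commutator}
For $x\in H_p(E)$ and $y\in H_q(E)$, we have in $H_*(M)$
\[
 \lambda(x,y)=xD(y)-(-1)^{p(q+1)}D(y)x.
\]
\end{lem}

\begin{proof}
For $f,g\in E$, put $F:=L_0f$ and $G:=L_0g$.
In $M$ we have $L_\alpha f=F^{\alpha/2}$ and $L_\alpha g=G^{\alpha/2}$.
For $0\le\beta\le1$ consider the two paths
\[
 \alpha\mapsto\bigl(F\circ G^{\frac12-\alpha}\bigr)^{\beta\alpha/2},\qquad
 \alpha\mapsto\bigl(G^{\alpha-\frac12}\circ F\bigr)^{\beta(1-\alpha)/2}
 \qquad(0\le\alpha\le1).
\]
Since $F$ commutes with $G^{1/2}=G^{-1/2}$, each path ends where the other begins.
Their concatenation is therefore a homotopy of maps $S^1\times E\times E\to M$, with parameter $\beta$.

At $\beta=1$ the paths are $f*_\alpha g$ and $g*_\alpha f$, so the map is $\kappa$.
At $\beta=0$ each path is closed: the first is the loop $\theta\mapsto F\circ G^\theta$ run backwards, and the second is the loop $\theta\mapsto G^\theta\circ F$.
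Since $L_0\simeq\id_E$, we conclude that
\[
 \kappa_*([S^1]\times x\times y)=-(-1)^pxD(y)+(-1)^{pq}D(y)x.
\]
Here $(-1)^p$ comes from moving $[S^1]$ past $x$, and $(-1)^{pq}$ from moving $y$ past $x$.
Now multiply by $(-1)^{p-1}$.
\end{proof}

\begin{thm}[Sakai]\label{thm:BV}
The operations $\cdot$, $\lambda$ and $\Delta$ make $H_*(\widetilde{\Emb}_*(S^1,S^n))$ a BV-algebra.
\end{thm}

\begin{proof}
Only \eqref{eq:BV} remains to be shown.
By \eqref{eq:Leibniz} and Lemma~\ref{lem:commutator},
\[
 D(xy)=D(x)y+(-1)^{pq}D(y)x+(-1)^p\lambda(x,y).
\]
Applying $r$ and using Lemma~\ref{lem:retraction}, we get
\[
 \Delta(xy)=\Delta(x)y+(-1)^{pq}\Delta(y)x+(-1)^p\lambda(x,y).
\]
The middle term equals $(-1)^px\Delta(y)$, because $H_*(E)$ is graded commutative.
\end{proof}

\section{The BV-structure on Hochschild homology}\label{s:Hochschild}
Let $\calO$ be a \emph{multiplicative operad} of graded modules: a non-symmetric operad with elements $\mu\in\calO(2)_0$ and $e\in\calO(0)_0$ such that $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\id$.
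Throughout this section $x\in\calO(l)_a$ and $y\in\calO(m)_b$, and $\abs{x}:=a-l$ is the total degree.

\subsection{Hochschild homology}
The cofaces and codegeneracies of $\calO$ are
\[
 d^0x=\mu\circ_2x,\quad d^ix=x\circ_i\mu,\quad d^{l+1}x=\mu\circ_1x,\quad s^{i-1}x=x\circ_ie\qquad(1\le i\le l).
\]
The \emph{Hochschild homology} $HH(\calO)$ is the homology of $\partial:=\sum_i(-1)^id^i$.
We write $\sim$ for equality modulo the image of $\partial$.
As for any cosimplicial module, the \emph{normalized} elements, those killed by all $s^i$, form a quasi-isomorphic subcomplex.
With $\mu(x,y)=d^{l+1}x\circ_{l+1}y=(-1)^{ab}d^0y\circ_1x$, put
\begin{gather*}
 x\bullet y:=(-1)^{lb}\mu(x,y),\qquad
 x\mathbin{\bar\circ}y:=\sum_{j=1}^l(-1)^{(m-1)(l-j)+(l-1)b}x\circ_jy,\\
 [x,y]:=x\mathbin{\bar\circ}y-(-1)^{(\abs{x}+1)(\abs{y}+1)}y\mathbin{\bar\circ}x.
\end{gather*}

\begin{thm}[\cite{Tourtchine}]\label{thm:Tourtchine}
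$(HH(\calO),\bullet,[\cdot,\cdot])$ is a Poisson algebra for the total degree.
\end{thm}

\subsection{Operations with a marked input}
A bimodule endomorphism of an algebra is multiplication by its value at the unit.
Lemma~\ref{lem:multiplier} below is a derived form of this fact.
The complex in it is classical: it is that of Illusie's total d\'ecalage \cite{Illusie}, and for endomorphism operads it is the complex of $A_\infty$-bimodule maps, which also underlies \cite{Tradler}.

Put $\partial_{\le j}:=\sum_{i\le j}(-1)^id^i$ and $\partial_{\ge j}:=\sum_{i\ge j}(-1)^id^i$.
Let $W^l$ be the module of tuples $v=(v_1,\dotsc,v_l)$ of elements of $\calO(l)$; we think of $v_j$ as having its $j$-th input marked.
Define $\delta:W^l\to W^{l+1}$ by
\[
 (\delta v)_j:=\partial_{\le j-1}v_{j-1}+\partial_{\ge j}v_j\qquad(1\le j\le l+1,\quad v_0=v_{l+1}=0).
\]
The identities $d^kd^i=d^id^{k-1}$ ($i<k$) give
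\[
 \partial_{\le j+1}\partial_{\le j}=0,\qquad
 \partial_{\ge j}\partial_{\ge j}=0,\qquad
 \partial_{\ge j+1}\partial_{\le j}+\partial_{\le j}\partial_{\ge j}=0.
\]
So $W$ is the total complex of a first quadrant double complex, in which $v_j$ has bidegree $(j-1,l-j)$.
Insertion at the marked input defines a pairing
\[
 \pair{v}{y}:=\sum_{j=1}^l(-1)^{(m-1)(l-j)+(l-1)b}v_j\circ_jy.
\]

\begin{lem}\label{lem:multiplier}
If $\delta v=0$ and $\partial y=0$, then $\pair{v}{y}\sim\pair{v}{e}\bullet y$.
\end{lem}

\begin{proof}
For $u\in\calO(l)$ and $1\le j\le l$ we have
\[
 \partial(u\circ_jy)=(\partial_{\le j}u)\circ_{j+1}y+(-1)^{j-1}u\circ_j\partial y+(-1)^{m-1}(\partial_{\ge j}u)\circ_jy.
\]
Indeed, on the right $d^ju\circ_{j+1}y$ cancels $u\circ_jd^0y$, and $d^ju\circ_jy$ cancels $u\circ_jd^{m+1}y$; the remaining terms are those on the left, in order.
As $\partial y=0$, it follows that $\pair{\delta v'}{y}=(-1)^b\partial\pair{v'}{y}$ for all $v'\in W$.
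The same applies to the cocycle $e$.
Hence the classes of both sides of the assertion depend only on the cohomology class of $v$.

Define $\eta:\calO(l-1)\to W^l$ by $\eta(z):=(0,\dotsc,0,d^lz)$.
This is a chain map, since $\partial_{\ge l}d^lz=0$ and $\partial_{\le l}d^lz=d^{l+1}\partial z$.
Up to the sign of the first map, the column of $W$ with marked input $j$, augmented by $\eta$, is
\[
 0\to\calO(j-1)\xrightarrow{\partial_{\ge j}}\calO(j)\xrightarrow{\partial_{\ge j}}\calO(j+1)\to\dotsb.
\]
It is exact, because $s^{j-1}\partial_{\ge j}+\partial_{\ge j}s^{j-1}=(-1)^j\id$, where $s^{j-1}$ is taken to be zero on $\calO(j-1)$.
So $\eta$ is a quasi-isomorphism, and we may assume $v=\eta(z)$.
Then $\pair{v}{y}=z\bullet y$ and $\pair{v}{e}=z$.
\end{proof}

\subsection{Connes' operator}
Suppose now that $\calO$ is \emph{cyclic}: each $\calO(l)$ has a grading-preserving operator $\tau$ with $\tau^{l+1}=\id$, such that $\tau\mu=\mu$ and
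\begin{equation}\label{eq:cyclic}
 \tau(x\circ_iy)=
 \begin{cases}
  \tau x\circ_{i-1}y & i\ge2,\\
  (-1)^{ab}\tau y\circ_m\tau x & i=1,\ m\ge1.
 \end{cases}
\end{equation}
Taking one factor to be $\mu$ or $e$, we find on $\calO(l)$ the relations
\begin{equation}\label{eq:cocyclic}
 \tau d^0=d^{l+1},\qquad \tau d^i=d^{i-1}\tau,\qquad \tau s^i=s^{i-1}\tau\qquad(i\ge1);
\end{equation}
for $l=0$ the second follows from the first.
Thus $\calO$ is a cocyclic module.
On the normalized complex of any cocyclic module, Connes' operator
\[
 Bx:=(-1)^a\sum_{j=1}^l(-1)^{j(l-1)}\tau^{-j}s^{l-1}\tau x
\]
is defined and satisfies $B^2=0$ and $B\partial=-\partial B$ (the dual of \cite[\S\S2.1, 2.5]{Loday}).

Put $t:=(-1)^l\tau$ on $\calO(l)$ and $x^\vee:=(t^{-1}x,\dotsc,t^{-l}x)\in W^l$.
Menichi's ``half'' of $B(x\bullet y)$ \cite[\S6]{Menichi04} can be written as
\[
 Z(x,y):=(-1)^{\abs{x}}\pair{x^\vee}{y}=(-1)^{a+b+l(b+m)}\sum_{j=1}^l(-1)^{j(l+m-1)}(\tau^{-j}x)\circ_jy.
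\]
By \eqref{eq:cyclic} we have $\tau^{-j}s^{l-1}\tau x=\tau^{l-j}\bigl((\tau^{-l}x)\circ_le\bigr)=(\tau^{-j}x)\circ_je$, so that
\begin{equation}\label{eq:B}
 Bx=(-1)^a\sum_{j=1}^l(-1)^{j(l-1)}(\tau^{-j}x)\circ_je=(-1)^{\abs{x}}\pair{x^\vee}{e}.
\end{equation}

\begin{lem}\label{lem:cocycle}
If $\partial x=0$, then $v:=x^\vee-(x,\dotsc,x)$ satisfies $\delta v=0$.
\end{lem}

\begin{proof}
Write $\partial^i:=(-1)^id^i$.
By \eqref{eq:cocyclic}, on $\calO(l)$ we have $t^{-1}\partial^i=\partial^{i+1}t^{-1}$ for $0\le i\le l$, and $t^{-1}\partial^{l+1}=\partial^0$.
Applying these rules $j$ times gives
\[
 t^{-j}\partial=\partial_{\le j-1}t^{-(j-1)}+\partial_{\ge j}t^{-j}\qquad(1\le j\le l+1).
\]
The formula $v_j=t^{-j}x-x$ also holds for $j=0$ and $j=l+1$, since $t^{l+1}=\id$.
Hence $(\delta v)_j=t^{-j}\partial x-\partial x=0$.
\end{proof}

\begin{thm}[Sakai]\label{thm:BV_Hochschild}
For every cyclic multiplicative operad $\calO$ of graded modules, the operations $\bullet$, $[\cdot,\cdot]$ and $B$ make $HH(\calO)$ a BV-algebra for the total degree.
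\end{thm}

\begin{proof}
Let $x$ and $y$ be normalized cocycles, and apply Lemma~\ref{lem:multiplier} to the cocycle $v$ of Lemma~\ref{lem:cocycle}.
As $x$ is normalized, $\pair{v}{e}=(-1)^{\abs{x}}Bx$ by \eqref{eq:B}.
We obtain
\begin{equation}\label{eq:half}
 Z(x,y)\sim Bx\bullet y+(-1)^{\abs{x}}x\mathbin{\bar\circ}y.
\end{equation}
(For $l=0$ all three terms vanish.)

Next put $z:=\mu(x,y)$.
Then \eqref{eq:cyclic} and \eqref{eq:cocyclic} give
\begin{alignat*}{2}
 \tau^{-i}z&=(-1)^{ab}(\tau^{-i}y)\circ_id^0x&\qquad&(1\le i\le m),\\
 \tau^{-m-j}z&=(\tau^{-j}x)\circ_jd^{m+1}y&&(1\le j\le l).
\end{alignat*}
To check the first line, apply $\tau^i$ to its right-hand side, which yields $d^{l+1}x\circ_{l+1}y=z$.
For the second, apply $\tau^{l-j}$ to $\tau z=(-1)^{ab}\tau(d^0y\circ_1x)=(\tau^{-l}x)\circ_ld^{m+1}y$.
Inserting $e$ at the inputs $i$ and $m+j$, respectively, replaces $d^0x$ by $x$ and $d^{m+1}y$ by $y$.
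So the last $l$ and the first $m$ terms of \eqref{eq:B}, applied to $x\bullet y=(-1)^{lb}z$, sum to
\[
 B(x\bullet y)=Z(x,y)+(-1)^{\abs{x}\abs{y}}Z(y,x).
\]
Substitute \eqref{eq:half} for both terms and use the graded commutativity of $\bullet$ on $HH(\calO)$.
The result is
\[
 B(x\bullet y)\sim Bx\bullet y+(-1)^{\abs{x}}x\bullet By+(-1)^{\abs{x}}[x,y].\qedhere
\]
\end{proof}

\end{document}
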